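\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Congruences and discriminants via jets]{Polynomial congruences and discriminants\\ in several variables via jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

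Let $F\in\ZZ_p[x_1,\ldots,x_n]$ be a form of degree $d$, where $n,d\geq 2$, and suppose that its discriminant $\Delta(F)$ is nonzero. The density of primitive solutions of $F=0$ modulo $p^k$ is
$$\sigma_k(F)=p^{-k(n-1)}\,\#\{x\in(\ZZ/p^k\ZZ)^n\mid F(x)=0,\ x\not\equiv 0 \bmod p\}.$$
If $p\nmid\Delta(F)$, it is at most $d$. In general it can be large, and it is a classical problem to bound it in terms of the discriminant. For $n=2$ this amounts to counting the roots of a polynomial in one variable. Nagell \cite{nagell} and Ore \cite{ore} obtained a bound of order $p^{2v_p(\Delta)}$. S\'andor \cite{sandor}, for large $k$, and Huxley \cite{huxley}, for all $k$, lowered the exponent from $2$ to the optimal value $1/2$ (see also \cite{stewart}).

We study the optimal exponent in any number of variables. Let $\theta(n,d)$ be the infimum of those $\theta$ for which there is $C=C(n,d,\theta)$ such that
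$$\sigma_k(F)\leq C\,p^{\theta\, v_p(\Delta(F))}$$
for all primes $p$, all $k\geq 1$ and all $F$ as above. Throughout the paper we put
$$e=\min\{d,n\},\qquad D=n(e-1)^{n-1}.$$

\begin{theorem}\label{main_result}
Let $n,d\geq 2$.
\begin{enumerate}
\item If $n\geq 2e-2$, then $\theta(n,d)=1/D$. In particular,
$$\theta(n,d)=\frac{1}{n(d-1)^{n-1}}\qquad\text{for all } n\geq 2d-2.$$
\item For all $n$ and $d$ we have $1/D\leq\theta(n,d)<2/D$.
\end{enumerate}
\end{theorem}

For $n=2$ the first assertion gives back the exponent $1/2$. The second shows that, as for $n=2$, there is a bound whose exponent does not depend on the degree, and that the best such exponent has order of magnitude $n^{-n}$. We expect that $\theta(n,d)=1/D$ always. We do not prove this when $3\leq n<2d-2$; in that range the exponent is determined only up to a factor smaller than $2$.

Since the constant does not depend on $p$, the local bounds can be multiplied. This gives an estimate for the singular series $\mathfrak S(F)$ of the circle method.

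\begin{corollary}\label{main_corollary}
Suppose that $n\geq\max\{5,\,2d-2\}$. For every $\epsilon>0$ and every nonsingular form $F\in\ZZ[x_1,\ldots,x_n]$ of degree $d$,
$$\mathfrak S(F)\ll_{n,d,\epsilon}|\Delta(F)|^{\frac{1}{n(d-1)^{n-1}}+\epsilon},$$
and the number $1/(n(d-1)^{n-1})$ cannot be replaced by a smaller one.
\end{corollary}

As far as we know, $\theta(n,d)$ was previously known for binary forms, and for quadratic forms, where one can diagonalize. Hensel's lemma gives an absolute upper bound for it. Loxton and Smith \cite{loxton} bounded the related exponential sums in several variables in terms of a discriminant. For a fixed scheme or a fixed morphism, the relation between singularities and the number of points modulo $p^k$ is studied in \cite{aizenbud}, \cite{glazer} and \cite{nguyen}. In our problem each hypersurface is smooth over $\QQ_p$, its reduction is arbitrarily singular, and what matters is the rate at which the density can grow as $F$ approaches the discriminant.

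We deduce the upper bounds in Theorem~\ref{main_result} from a statement about jets. For a form $F$ with coefficients in $\CC[[t]]$ and for $N\geq 1$, consider the locally closed subset of $\CC^{nN}$ given by
$$J_N(F)=\{x\in(\CC[t]/(t^N))^n\mid F(x)=0,\ x\not\equiv 0\bmod t\}.$$

\begin{theorem}\label{jet_result}
There is $\lambda=\lambda(n,d)>1/2$, equal to $1$ if $n\geq 2e-2$, such that
$$\dim J_N(F)\leq (n-1)N+\frac{\ord_t\Delta(F)}{\lambda D}$$
for all $N\geq 1$ and all forms $F\in\CC[[t]][x_1,\ldots,x_n]$ of degree $d$ with $\Delta(F)\neq 0$.
\end{theorem}

Let us indicate how this is proved. We take the generic point $\xi$ of a component of $J_N(F)$. Differentiating $\xi$ with respect to its parameters gives a lattice, with elementary divisors $t^{w_1},\ldots,t^{w_n}$, where $w_1\geq\cdots\geq w_n$ and $\sum_iw_i$ is at most the codimension of the component. The $w_i$ control the leading coefficient of any polynomial which is small at $\xi$. We apply this to products of the partial derivatives of $F$, and obtain a lower bound for the order of their resultant as an integral over a simplex.

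At $\xi$ itself the partial derivatives have order only $N-w_1$, and this is not enough. We therefore move along one coordinate line to a critical point of $F$, so that the loss $w_1$ is replaced by $w_2$. After this step the integrand is the excess dimension of the component plus an affine function, and this function has nonnegative mean on a fixed set which fills more than half of the simplex.

Several ingredients go back to earlier work. That dimensions of jet schemes compute invariants of a log resolution is due to Musta\c{t}\u{a} \cite{mustata}; we use this mostly in the form given by Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{elm}. Bounding a multiplicity from below through initial terms is the method of de Fernex, Ein and Musta\c{t}\u{a} \cite{dfem}. Recent refinements for valuations are due to Pham \cite{pham}, who works with a flag of polynomial subrings, and to Baily \cite{baily}. These results concern ideals, and they do not use the relations between the partial derivatives of a single function. The comparison of a determinant with the resultant in Lemma~\ref{determinant} is an algebraic form of one half of a formula of DeMarco and Rumely \cite{demarco}. Cluckers and Musta\c{t}\u{a} \cite{cluckers} also use arcs to compare a function with its Jacobian ideal.

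Section~1 recalls what we need about resultants and proves the integral bound. Section~2 constructs the lattice of a family of jets and the valuation at the critical point. These are combined in Section~3 to prove Theorem~\ref{jet_result}. In Section~4 we pass from jets to congruences, at all primes, and we finish with the examples which give the lower bound for $\theta(n,d)$.

\section{Resultants and leading coefficients}

We write $\cO=\CC[[t]]$ and $K=\CC((t))$. The order in $t$ of a Laurent or Puiseux series is denoted by $\ord$. We put $x=(x_1,\ldots,x_n)$, $\partial_i=\partial/\partial x_i$ and $y_+=\max\{y,0\}$. Leading terms are taken in the lexicographic order with $x_1>\cdots>x_n$.

Let $g_1,\ldots,g_n$ be forms of degree $r\geq 1$ in $x$, and put $s=n(r-1)$. We use the following standard facts on their resultant (see \cite{clo}, Chapter~3, and \cite{jouanolou}).

\begin{enumerate}
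\item[(R1)] $\Res(g_1,\ldots,g_n)$ is a polynomial over $\ZZ$ in the coefficients of the $g_i$. It is homogeneous of degree $nr^{n-1}$ and irreducible over $\CC$. Over a field, it is nonzero if and only if the $g_i$ form a regular sequence. In this case the quotient by $(g_1,\ldots,g_n)$ vanishes in degrees $>s$, and any homogeneous lift of a basis of the quotient is a basis of the polynomial ring over the subalgebra generated by the $g_i$.
\item[(R2)] Over any ring, $x_j^{s+1}\Res(g_1,\ldots,g_n)\in(g_1,\ldots,g_n)$ for every $j$.
\item[(R3)] (Poisson's formula.) Over a field, suppose that the resultant $R_0$ of the restrictions of $g_1,\ldots,g_{n-1}$ to $x_n=0$ is nonzero. Then $\Res(g_1,\ldots,g_n)$ is $R_0^r$ times the determinant of multiplication by $g_n$ on the quotient by $(g_1,\ldots,g_{n-1},x_n-1)$.
\end{enumerate}

We define $\Delta(F)=\Res(\partial_1F,\ldots,\partial_nF)$. The other usual normalization differs by a power of $d$, which affects only the constants in our statements. Up to sign, $\Delta(F)$ is unchanged by a permutation of the variables.

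Suppose now that $g_1,\ldots,g_n\in\cO[x]$ and that their resultant is nonzero. Fix a set $B$ of monomials which gives a basis of $K[x]/(g_1,\ldots,g_n)$. For every $j$, the products $bg^{\alpha}$, with $b\in B$ and $\deg b+r|\alpha|=j$, form a basis of the space of forms of degree $j$. Let $h_j=\binom{j+n-1}{n-1}$ be the dimension of this space, and let $\Phi_j(g)\in\cO$ be the determinant of these products in the monomial basis.

\begin{lemma}\label{determinant}
We have
$$\limsup_{j\to\infty}\frac{r\ord\Phi_j(g)}{jh_j}\leq\frac{\ord\Res(g_1,\ldots,g_n)}{nr^{n-1}}.$$
\end{lemma}

\begin{proof}
Let $G_1,\ldots,G_n$ be forms of degree $r$ with indeterminate coefficients, and let $A$ be the polynomial ring over $\CC$ in these coefficients. The same set $B$ defines determinants $\Phi_j\in A$. They specialize to the $\Phi_j(g)$, so they are nonzero. Moreover, $\Phi_j$ is homogeneous of degree $\sum|\alpha|\leq jh_j/r$. Hence the exponent $m_j$ of $\Res$ in the factorization of $\Phi_j$ satisfies $m_j\leq jh_j/(nr^n)$.

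Put $\Psi=\Phi_0\cdots\Phi_s$, and let $\pi\in A$ be a prime which does not divide $\Res$. By (R1) over the residue field of $A_{(\pi)}$ and Nakayama's lemma, $A_{(\pi)}[x]/(G_1,\ldots,G_n)$ vanishes in degrees $>s$. Therefore $A_{(\pi)}[x]$ is generated as a module over $A_{(\pi)}[G_1,\ldots,G_n]$ by the monomials of degree $\leq s$. By Cramer's rule, the product of such a monomial with $\Psi$ is an $A$-linear combination of the $bG^\alpha$. It follows that, in every degree $j$, the element $\Psi$ annihilates the cokernel over $A_{(\pi)}$ of the matrix which defines $\Phi_j$. Thus the exponent of $\pi$ in $\Phi_j$ is at most $h_j$ times its exponent in $\Psi$.

We have shown that $\Phi_j$ divides $\Res^{m_j}\Psi^{h_j}$ in $A$. Specializing, we get
$$\ord\Phi_j(g)\leq m_j\ord\Res(g_1,\ldots,g_n)+h_j\ord\Psi(g).$$
Since $\Psi(g)\neq 0$, the assertion follows.
\end{proof}

\begin{definition}
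Let $\nu$ be a real valuation on $K[x]$ which extends $\ord$ and is nonnegative on $\cO[x]$. We say that $\nu$ is \emph{dominated by} $u\in\RR_{\geq 0}^n$ if
$$\nu(P)\leq\ord c+u\cdot a$$
for every nonzero $P\in K[x]$ with leading term $cx^a$.
\end{definition}

Let $\Sigma_r=\{a\in\RR^n_{\geq 0}\mid\sum_ia_i=r\}$. We give it the measure $da=da_1\cdots da_{n-1}$, so that $n!\vol(\Sigma_r)=nr^{n-1}$.

\begin{proposition}\label{resultant_bound}
Let $g_1,\ldots,g_n\in\cO[x]$ be forms of degree $r$ with nonzero resultant. If $\nu$ is dominated by $u$ and $\nu(g_i)\geq\beta$ for all $i$, then
$$\ord\Res(g_1,\ldots,g_n)\geq n!\int_{\Sigma_r}(\beta-u\cdot a)_+\,da.$$
\end{proposition}

\begin{proof}
We may assume that $\beta>0$. Let $M_j\subseteq\cO[x]$ be the $\cO$-module spanned by the products $bg^\alpha$ of degree $j$. Each of them has $|\alpha|\geq(j-s)/r$, so $\nu\geq\beta(j-s)/r$ on $M_j$.

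Since $\cO$ is a discrete valuation ring, $M_j$ has a triangular basis $(P_a)_{|a|=j}$, where $P_a$ has leading term $c_ax^a$ with $c_a\in\cO$. By domination,
$$\ord\Phi_j(g)=\sum_{|a|=j}\ord c_a\geq\sum_{|a|=j}\Big(\frac{\beta(j-s)}{r}-u\cdot a\Big)_+.$$
We divide by $jh_j/r$ and let $j$ go to infinity. The right hand side tends to the mean value of $(\beta-u\cdot a)_+$ on $\Sigma_r$, and Lemma~\ref{determinant} gives the result.
\end{proof}

\section{The tangent lattice of a family of jets}

In this section we fix a nonzero form $F\in\cO[x]$, an integer $N\geq 1$, and an irreducible component $W$ of $J_N(F)$. Let $\kappa$ be the codimension of $W$ in $\CC^{nN}$.

Let $\Lambda$ be an algebraic closure of the function field of $W\times\CC^n$. The coordinates on $W$ give vectors $z_0,\ldots,z_{N-1}\in\Lambda^n$, and the coordinates on $\CC^n$ give one more vector $z_N$. We put $R=\Lambda[[t]]$ and
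$$\xi=(\xi_1,\ldots,\xi_n)=z_0+z_1t+\cdots+z_Nt^N\in R^n.$$
By construction, $\ord F(\xi)\geq N$.

A $\CC$-derivation $\vartheta$ of $\Lambda$ acts on $\Lambda((t))$ coefficient by coefficient. This action is a derivation which kills $K$ and does not decrease the order. The \emph{tangent lattice} $T\subseteq R^n$ is the $R$-module generated by all the vectors $\vartheta\xi$. For $P\in K[x]$ we have $\vartheta(P(\xi))=\sum_i\partial_iP(\xi)\,\vartheta\xi_i$, and therefore
\begin{equation}\label{derivative}
\ord\Big(\sum_{i=1}^n v_i\,\partial_iP(\xi)\Big)\geq\ord P(\xi)\qquad\text{for all }(v_1,\ldots,v_n)\in T.
\end{equation}

We denote by ${\bf e}_1,\ldots,{\bf e}_n$ the standard basis of $R^n$.

\begin{lemma}\label{lattice}
After a permutation of the variables, $T$ has a basis of the form
$$\tau_i=t^{w_i}\Big({\bf e}_i+\sum_{l<i}c_{il}{\bf e}_l\Big),\qquad 1\leq i\leq n,$$
where $c_{il}\in R$, $w_1\geq\cdots\geq w_n=0$ and $\sum_iw_i\leq\kappa$.
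\end{lemma}

\begin{proof}
Differentiating with respect to the entries of $z_N$ shows that $t^NR^n\subseteq T$. As the characteristic is zero, the classes modulo $t^N$ of the vectors $\vartheta\xi$ form a vector space over $\Lambda$ of dimension $\dim W$. Hence $T$ has colength at most $\kappa$ in $R^n$.

Choose an element of $T$ of least order $w_n$. After permuting the variables and multiplying by a unit, we may assume that its last entry is $t^{w_n}$. We call this element $\tau_n$. Then $T=R\tau_n\oplus(T\cap R^{n-1})$, and we repeat the construction with $T\cap R^{n-1}$, permuting only the first $n-1$ variables. This gives a basis of the required shape, and $\sum_iw_i$ is the colength of $T$.

Finally, $W$ is stable under multiplication by the connected group $\CC^*$, and $z_0\neq 0$. Thus $z_0$ is not constant on $W$, so $\vartheta z_0\neq 0$ for some $\vartheta$. This means that $w_n=0$.
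\end{proof}

From now on the variables are ordered as in the lemma. We write $\xi'=(\xi_2,\ldots,\xi_n)$.

\begin{lemma}\label{leading}
If $P\in K[x]$ is nonzero, with leading term $cx^a$, then
$$\ord P(\xi)\leq\ord c+\sum_iw_ia_i.$$
\end{lemma}

\begin{proof}
If $Q\in K[x]$ does not involve $x_1,\ldots,x_{i-1}$, then (\ref{derivative}) applied to $\tau_i$ gives $\ord\partial_iQ(\xi)\geq\ord Q(\xi)-w_i$. The polynomial $\partial_{i-1}^{a_{i-1}}\cdots\partial_1^{a_1}P$ does not involve $x_1,\ldots,x_{i-1}$, so we may apply this inequality $a_i$ times, for $i=1,\ldots,n$ in turn. At the end we reach the constant $a_1!\cdots a_n!\,c$.
\end{proof}

The next proposition produces the valuation to which we will apply Proposition~\ref{resultant_bound}.

\begin{proposition}\label{critical}
There are a rational number $\rho\in[w_2,w_1]$ and a valuation $\nu$ dominated by $(2\rho-w_2,w_2,\ldots,w_n)$ such that
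$$\nu(\partial_iF)\geq N-w_1-w_2+\rho\qquad\text{for all }i.$$
\end{proposition}

\begin{proof}
Let $L$ be the field of Puiseux series over $\Lambda$; it is algebraically closed. For $\eta\in L$, $q\in\QQ$ and $h=\sum_jb_j(y-\eta)^j\in L[y]$, we put
$$v_{\eta,q}(h)=\min_j\{\ord b_j+jq\}.$$
This is the Gauss valuation of the disc $\{y\in L\mid\ord(y-\eta)\geq q\}$. It equals the minimum of $\ord h$ on the disc. In particular, it depends only on the disc, and it does not decrease when the disc shrinks.

Let $f(y)=F(y,\xi')$, which is nonzero by Lemma~\ref{leading}. Its Taylor coefficients at $\xi_1$ are the $F_j(\xi)$, where $F_j=\partial_1^jF/j!$. Consider the concave piecewise linear function
$$\psi(q)=v_{\xi_1,q}(f)=\min_j\{\ord F_j(\xi)+jq\}.$$
Repeated use of (\ref{derivative}) with $\tau_1$ gives $\ord F_j(\xi)\geq N-jw_1$, hence $\psi(w_1)\geq N$.

Let $\rho$ be the largest $q\in[w_2,w_1]$ for which this minimum is attained at some $j\geq 2$. If there is no such $q$, let $\rho=w_2$. The slopes of $\psi$ between $\rho$ and $w_1$ are at most $1$, so
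\begin{equation}\label{level}
\psi(\rho)\geq N-w_1+\rho.
\end{equation}

For $2\leq i\leq n$, let
$$f_i(y)=\partial_iF(y,\xi')+\sum_{l<i}c_{il}\,\partial_lF(y,\xi').$$
The $j$th Taylor coefficient of $f_i$ at $\xi_1$ is $\partial_iF_j(\xi)+\sum_{l<i}c_{il}\partial_lF_j(\xi)$. By (\ref{derivative}) applied to $F_j$ and $\tau_i$, its order is at least $\ord F_j(\xi)-w_i$. Therefore
\begin{equation}\label{tangential}
v_{\xi_1,\rho}(f_i)\geq\psi(\rho)-w_2\qquad\text{for }i\geq 2.
\end{equation}
For the derivative $f'$ of $f$ we have the weaker bound $v_{\xi_1,\rho}(f')\geq\psi(\rho)-\rho$.

We claim that there is $\eta\in L$ with $\ord(\eta-\xi_1)\geq\rho$ and
\begin{equation}\label{normal}
v_{\eta,2\rho-w_2}(f')\geq\psi(\rho)-w_2.
\end{equation}
If $\rho=w_2$, we take $\eta=\xi_1$. If $\rho>w_2$, the minimum defining $\psi(\rho)$ is attained at some $j\geq 2$, so the minimum defining $v_{\xi_1,\rho}(f')$ is attained at a positive index. By the theory of Newton polygons, $f'$ has a root $\eta$ with $\ord(\eta-\xi_1)\geq\rho$. The expansion of $f'$ at $\eta$ has no constant term, hence
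$$v_{\eta,2\rho-w_2}(f')\geq v_{\eta,\rho}(f')+(\rho-w_2)\geq\psi(\rho)-w_2.$$
This proves the claim.

We define $\nu(P)=v_{\eta,2\rho-w_2}(P(y,\xi'))$ for $P\in K[x]$. It extends $\ord$. It is nonnegative on $\cO[x]$, because $\eta$ and the entries of $\xi'$ have nonnegative order and $2\rho-w_2\geq 0$. Its disc lies inside the disc of $v_{\xi_1,\rho}$. By (\ref{tangential}) and (\ref{normal}), all of $f',f_2,\ldots,f_n$ have order at least $\psi(\rho)-w_2$ on it. These polynomials are obtained from the $\partial_iF(y,\xi')$ by a unitriangular matrix over $R$, so the same bound holds for all $\nu(\partial_iF)$. Together with (\ref{level}), this is the required inequality.

It remains to check domination. Let $P$ have leading term $cx^a$, and let $P_1\in K[x_2,\ldots,x_n]$ be the coefficient of $x_1^{a_1}$ in $P$. The coefficient of $(y-\eta)^{a_1}$ in $P(y,\xi')$ is $P_1(\xi')$. Using Lemma~\ref{leading} for $P_1$, we get
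$$\nu(P)\leq\ord P_1(\xi')+(2\rho-w_2)a_1\leq\ord c+(2\rho-w_2)a_1+\sum_{i\geq 2}w_ia_i.$$
In particular $\nu(P)$ is finite, so $\nu$ is a valuation.
\end{proof}

\section{The dimension of the jets and the discriminant}

We now prove Theorem~\ref{jet_result}. The constant $\lambda$ will be the relative volume of the set in the following lemma.

\begin{lemma}\label{simplex}
There is a polytope $S\subseteq\Sigma_{e-1}$ with $\vol(S)>\frac12\vol(\Sigma_{e-1})$, whose barycenter $\bar a$ satisfies
$$\bar a_1=\bar a_2\leq 1/2,\qquad \bar a_i\leq 1\quad\text{for }i\geq 3.$$
If $n\geq 2e-2$, we may take $S=\Sigma_{e-1}$.
\end{lemma}

\begin{proof}
All coordinates of the barycenter of $\Sigma_{e-1}$ equal $(e-1)/n$. This gives the last assertion, which covers $n=2$. Suppose that $n\geq 3$ and put $m=n-1$. Since $e-1\leq m$, it is enough to construct $S$ inside $\Sigma_m$ and then to scale it down.

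We give $\Sigma_m$ the uniform probability measure $\mu$ and put $b=a_1+a_2$. The variable $b/m$ has density $m(m-1)z(1-z)^{m-2}$ on $[0,1]$. For $0\leq q\leq m$ and $z=q/m$, one checks by differentiation that
\begin{align}
\mu(b>q)&=(1-z)^{m-1}\big(1+(m-1)z\big),\label{tail1}\\
\int_{b>q}(b-1)\,d\mu&=\frac{m-1}{m+1}\,H(q),\label{tail2}
\end{align}
where $H(q)=(1-z)^{m-1}\big(1+(m-1)z+q^2\big)$.

By (\ref{tail2}), $H$ is strictly increasing on $[0,1]$ and strictly decreasing on $[1,m]$. As $H(0)=1$ and $H(m)=0$, there is a unique $q_0\in(1,m)$ with $H(q_0)=1$. We take $S=\{b\leq q_0\}$. Then $\int_S(b-1)\,d\mu=0$. By symmetry, $\bar a_1=\bar a_2=1/2$ and $\bar a_i=(m-1)/(n-2)=1$ for $i\geq 3$.

From (\ref{tail1}) and $H(q_0)=1$ we get
$$\mu(S)=\frac{q_0^2}{1+\frac{m-1}{m}q_0+q_0^2}.$$
Let $q$ now be the positive root of $q^2=1+\frac{m-1}{m}q$. We have $1<q<\varphi$, where $\varphi=(1+\sqrt5)/2$. The inequality $\mu(S)>1/2$ is equivalent to $q_0>q$, that is, to $H(q)>1$.

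For this $q$ we have $(m-1)z=q^2-1$ and $1-z=q(q-1)$, and $H(q)=2q^2(1-z)^{m-1}$. The elementary inequality $-\log(1-z)\leq z/\sqrt{1-z}$ gives $\log H(q)\geq\ell(q)$, where
$$\ell(y)=\log(2y^2)-(y+1)\sqrt{1-1/y}.$$
For $y>1$, the inequality of arithmetic and geometric means gives
$$\ell'(y)=\frac2y-\sqrt{1-1/y}-\frac{y+1}{2y^2\sqrt{1-1/y}}\leq\frac2y-\frac2y\sqrt{\frac{y+1}{2}}<0.$$
Hence $\ell(q)>\ell(\varphi)=\log(3+\sqrt5)-\varphi>1.65-1.62>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jet_result}]
Let $S$ be as in Lemma~\ref{simplex}, with $S=\Sigma_{e-1}$ if $n\geq 2e-2$. Put $\lambda=\vol(S)/\vol(\Sigma_{e-1})$, so that $n!\vol(S)=\lambda D$.

Let $W$ be an irreducible component of $J_N(F)$, of codimension $\kappa$, and put $\gamma=N-\kappa=\dim W-(n-1)N$. We have to show that $\ord\Delta(F)\geq\lambda D\gamma$. With the notation of Proposition~\ref{critical}, let
$$A(a)=N-w_1-w_2+\rho-(2\rho-w_2)a_1-\sum_{i\geq 2}w_ia_i.$$
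Proposition~\ref{resultant_bound}, applied to the partial derivatives of $F$, gives
$$\ord\Delta(F)\geq n!\int_{\Sigma_{d-1}}A(a)_+\,da.$$
Since $w_n=0$, the function $A$ depends only on $a_1,\ldots,a_{n-1}$. In these coordinates $\Sigma_{e-1}$ is contained in $\Sigma_{d-1}$. Therefore
$$\ord\Delta(F)\geq n!\int_{\Sigma_{e-1}}A(a)_+\,da\geq n!\int_SA(a)\,da=\lambda D\cdot A(\bar a).$$
By Lemma~\ref{lattice} we have $N\geq\gamma+\sum_iw_i$, and so
$$A(\bar a)\geq\gamma+\rho(1-2\bar a_1)+w_2(\bar a_1-\bar a_2)+\sum_{i\geq 3}w_i(1-\bar a_i)\geq\gamma.\qedhere$$
\end{proof}

For a form with constant coefficients, the theorem gives a lower bound for the log canonical threshold.

\begin{corollary}
Let $F_0\in\CC[x]$ be a nonzero form of degree $d$, defining the hypersurface $Z\subset\PP^{n-1}$. Then
$$\lct(\PP^{n-1},Z)\geq 1-\frac{\mult_{F_0}\Delta}{\lambda D}.$$
\end{corollary}

\begin{proof}
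For a general form $G\in\CC[x]$ of degree $d$ we have $\ord\Delta(F_0+t^NG)=N\mult_{F_0}\Delta$. The set $J_N(F_0+t^NG)=J_N(F_0)$ consists of the $(N-1)$-jets of the hypersurface defined by $F_0$ in $\CC^n\smallsetminus\{0\}$. This hypersurface has the same threshold as $Z$. By \cite{mustata}, Corollary~0.2, the threshold equals $n-\sup_N\dim J_N(F_0)/N$, and we apply Theorem~\ref{jet_result}.
\end{proof}

\section{Congruences via jets}

We put $\theta_0=1/(\lambda D)$. To transfer Theorem~\ref{jet_result} to $\ZZ_p$ for every $p$, we bound high moments of the density over the space of all forms.

Let $V$ be the affine space over $\ZZ$ of forms of degree $d$, and let $U$ be the complement of the zero section in $\AA^n_\ZZ$. Thus $U(\ZZ_p)$ is the set of primitive vectors. Haar measures are normalized so that $\ZZ_p$ has measure $1$.

\begin{proposition}\label{moments}
Fix an integer $M\geq 1$ and a real number $c$ with $0<c<1$. The integrals
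$$I_p=\int_{V(\ZZ_p)}|\Delta(F)|_p^{cM\theta_0}\Big(\int_{U(\ZZ_p)}|F(x)|_p^{-c}\,dx\Big)^M dF$$
are finite and bounded independently of $p$.
\end{proposition}

\begin{proof}
Let $X=V\times U^M$, with points $(F,x^{(1)},\ldots,x^{(M)})$. Choose a log resolution $\pi\colon Y\to X_\QQ$ of the divisor of $\Delta(F)\prod_iF(x^{(i)})$ which is an isomorphism over the complement of this divisor \cite{hironaka}. For a component $E$ of its inverse image, let $\delta_E$, $N_{i,E}$ and $k_E$ be the orders along $E$ of $\Delta(F)$, of $F(x^{(i)})$ and of the Jacobian of $\pi$. We claim that
\begin{equation}\label{discrepancy}
k_E+1\geq\sum_{i=1}^M(N_{i,E}-\theta_0\delta_E).
\end{equation}

We may check this over $\CC$. Consider the arcs on $Y$ which have contact order $1$ with $E$ and $0$ with the other components. By \cite{elm}, Theorem~2.1, their image is a cylinder of codimension $k_E+1$ in the space of arcs of $X$. It is contained in the cylinder defined by
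$$\ord\Delta(F)=\delta_E,\qquad\ord F(x^{(i)})\geq N_{i,E}\quad(1\leq i\leq M).$$
We truncate this second cylinder at a level larger than $\delta_E$ and all $N_{i,E}$, and we project it to the jets of $V$. By Theorem~\ref{jet_result}, every fiber has codimension at least $\sum_i(N_{i,E}-\theta_0\delta_E)$ in the jets of $U^M$. This proves (\ref{discrepancy}).

It follows that
$$b_E:=k_E+1-c\sum_i(N_{i,E}-\theta_0\delta_E)\geq 1-c>0.$$
By the change of variable formula, $I_p$ is an integral over the compact set $\pi^{-1}(X(\ZZ_p))\subset Y(\QQ_p)$. In suitable local coordinates, the integrand is a constant times $\prod_E|y_E|_p^{b_E-1}$. Hence $I_p$ is finite for every $p$.

For all but finitely many $p$ the resolution has good reduction. Integrating over each residue class as in Denef \cite{denef}, we then get
$$I_p=p^{-\dim Y}\sum_{y\in Y(\FF_p)}\ \prod_{E\ni y}\frac{p-1}{p^{b_E}-1}.$$
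The number of points which lie on exactly $j$ components is $O(p^{\dim Y-j})$, and $p^{b_E}-1\geq 2^{1-c}-1$. So these integrals are bounded.
\end{proof}

The next lemma is a standard consequence of Hensel's argument.

\begin{lemma}\label{hensel}
If $\delta=v_p(\Delta(F))$ is finite, then $\sigma_{k+1}(F)=\sigma_k(F)$ for all $k\geq 2\delta+1$.
\end{lemma}

\begin{proof}
Let $x\in U(\ZZ_p)$ satisfy $v_p(F(x))\geq k$, and put $g=\min_iv_p(\partial_iF(x))$. By (R2) we have $g\leq\delta$. Since $k-g>g$, the value of $g$ is the same at all points of the ball $x+p^{k-g}\ZZ_p^n$. Hence two balls of this kind are equal or disjoint. As $2(k-g)\geq k+1$, we have
$$F(x+p^{k-g}y)\equiv F(x)+p^{k-g}\sum_iy_i\,\partial_iF(x)\pmod{p^{k+1}}.$$
Thus $v_p(F)\geq k$ on the whole ball, and $v_p(F)\geq k+1$ on a proportion exactly $1/p$ of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_result}]
The inequality $\theta(n,d)\geq 1/D$ is proved in Examples~\ref{example1} and~\ref{example2} below. In view of the properties of $\lambda$, it remains to show that $\theta(n,d)\leq\theta_0$.

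Let $\delta=v_p(\Delta(F))$. By Lemma~\ref{hensel}, we may assume that $k\leq 2\delta+1$. If $\delta=0$, then $k=1$ and the reduction of $F$ is a nonzero form of degree $d$. It has at most $dp^{n-1}$ zeros, so $\sigma_1(F)\leq d$.

Suppose that $\delta\geq 1$, and fix $M$ and $c$ as in Proposition~\ref{moments}. Every form $G\equiv F\pmod{p^{2\delta+1}}$ satisfies $v_p(\Delta(G))=\delta$ and $\sigma_k(G)=\sigma_k(F)$. For such a form,
$$\int_{U(\ZZ_p)}|G(x)|_p^{-c}\,dx\geq p^{ck}\cdot p^{-k}\sigma_k(F).$$
Let $h$ be the number of coefficients of a form of degree $d$. Restricting the outer integral to these forms $G$, we obtain
$$I_p\geq p^{-(2\delta+1)h}\,p^{-cM\theta_0\delta}\,\big(p^{-(1-c)k}\sigma_k(F)\big)^M.$$
Since $k\leq 2\delta+1\leq 3\delta$, it follows that
$$\sigma_k(F)\leq I_p^{1/M}\,p^{(\theta_0+3(1-c)+3h/M)\delta}.$$
The factor $I_p^{1/M}$ is bounded independently of $p$. We conclude by taking $M$ large and $c$ close to $1$.
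\end{proof}

Recall that the singular series of a form $F\in\ZZ[x]$ is $\mathfrak S(F)=\prod_p\chi_p(F)$, where
$$\chi_p(F)=\lim_{k\to\infty}p^{-k(n-1)}\#\{x\in(\ZZ/p^k\ZZ)^n\mid F(x)=0\}.$$

\begin{proof}[Proof of Corollary~\ref{main_corollary}]
The hypothesis implies $n\geq d+2$, so $D=n(d-1)^{n-1}$. Sorting the solutions by the power of $p$ which divides $x$ gives
$$\chi_p(F)=(1-p^{d-n})^{-1}\lim_{k\to\infty}\sigma_k(F).$$
If $p\nmid\Delta(F)$, the limit is $\sigma_1(F)$, and $F$ defines a smooth projective hypersurface over $\FF_p$. By \cite{deligne}, Th\'eor\`eme~8.1, its number of points is $\#\PP^{n-2}(\FF_p)+O_{n,d}(p^{(n-2)/2})$. Hence $\sigma_1(F)=1+O_{n,d}(p^{1-n/2})$. As $n\geq 5$ and $n\geq d+2$, the product of the $\chi_p(F)$ over these primes is bounded in terms of $n$ and $d$.

If $p\mid\Delta(F)$, Theorem~\ref{main_result} gives $\chi_p(F)\leq Cp^{(1/D+\epsilon/2)v_p(\Delta(F))}$, where $C=C(n,d,\epsilon)$. Since $C\leq p^{\epsilon/2}$ for all but finitely many $p$, the upper bound follows.

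For the last assertion, take a nonsingular $F$ with a nonzero integral zero. Hensel's lemma and the above estimates show that $\mathfrak S(F)>0$. For every positive integer $a$ we have $\mathfrak S(aF)=a\,\mathfrak S(F)$ and $\Delta(aF)=a^D\Delta(F)$.
\end{proof}

It remains to give the examples which show that $\theta(n,d)\geq 1/D$. In both of them $p$ is fixed and $j$ goes to infinity.

\begin{example}\label{example1}
Suppose that $d\leq n$, so that $D$ is the degree of $\Delta$. Let $F=p^j(x_1^d+\cdots+x_n^d)$. Then $v_p(\Delta(F))=jD+O(1)$, while $\sigma_j(F)=(1-p^{-n})p^j$.
\end{example}

\begin{example}\label{example2}
Suppose that $d>n$. For positive integers $c_1,\ldots,c_{n-1}$, put
$$f(y)=\sum_{i=1}^{n-1}(y_i^n+c_iy_i^d),\qquad F_z(x)=x_n^d\big(f(x_1/x_n,\ldots,x_{n-1}/x_n)-z\big).$$
The $i$th summand of $f$ has a critical point of multiplicity $n-1$ at $0$. Its other critical values have absolute value $(1-n/d)\big(n/(dc_i)\big)^{n/(d-n)}$. We choose the $c_i$ to increase so fast that each of these numbers exceeds the sum of the following ones. Then the origin is the only critical point of $f$ with critical value $0$, and its multiplicity is $(n-1)^{n-1}$.

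By (R3) and Euler's identity, $\Delta(F_z)$ is a nonzero constant times the determinant of multiplication by $f-z$ on $\CC[y]/(\partial_1f,\ldots,\partial_{n-1}f)$. Thus $\Delta(F_z)\in\ZZ[z]$ vanishes at $z=0$ to order exactly $(n-1)^{n-1}$. For $z=p^{nj}$ we get $v_p(\Delta(F_z))=jD+O(1)$.

On the other hand, $F_z(x)\equiv 0\pmod{p^{nj}}$ whenever $x_n$ is a unit and $p^j$ divides $x_1,\ldots,x_{n-1}$. Therefore $\sigma_{nj}(F_z)\geq(1-p^{-1})p^j$.
\end{example}

\end{document}
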